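\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\upq}{U(1)_{\rm PQ}}
\newcommand{\fpq}{f_{\rm PQ}}

\begin{document}

\begin{center}
{\Large \bf Axions and a Magnetized Peccei-Quinn Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A gauged $U(1)$ broken on two branes a distance $L$ apart leaves an accidental Peccei-Quinn symmetry. Charged bulk fields of mass $M$ violate it by an amount $e^{-ML}$, so all of them have had to be heavy. We show that a magnetic field $B$ of the same $U(1)$ in two extra dimensions removes this condition and gives an area law, $e^{-BL^2/4}$. The bound holds to all orders in perturbation theory for any bulk masses compatible with a stable background, including massless charged scalars and fermions. The coefficient $1/4$ is optimal, and the violation can be far below $e^{-\Lambda L}$, where $\Lambda$ is the cutoff. We construct hadronic and DFSZ axion models. Their anomaly inflow uses a compact bulk scalar whose shift symmetry need only be approximate.
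\end{abstract}

\section{Introduction}

The Peccei-Quinn mechanism~\cite{PQ} accounts for the smallness of the QCD vacuum angle by making it a field. The coefficient of
\be
\bar\theta\,\frac{g_3^2}{32\pi^2}\,G^{\mu\nu}\tilde G_{\mu\nu}
\ee
is promoted to the axion~\cite{WW}, the Nambu-Goldstone boson of an anomalous symmetry broken at a scale $\fpq$. QCD generates a potential with a minimum at $\bar\theta=0$ and curvature $\chi\simeq(75.5~{\rm MeV})^4$~\cite{chi}. The neutron electric dipole moment~\cite{nEDM} then limits any other contribution with a generic phase to
\be
|\Delta V|\lesssim 10^{-10}\chi\simeq 3\times10^{-15}~{\rm GeV}^4 .
\label{quality}
\ee
A global symmetry broken by Planck-suppressed operators fails this test by many orders of magnitude~\cite{gravity}.

Cheng and Kaplan~\cite{CK}, building on Ref.~\cite{AD}, obtained the symmetry from a $U(1)$ gauge field in a fifth dimension. When the $U(1)$ is broken on two branes, the relative phase of the two condensates is an axion. Only a process that carries charge from one brane to the other can give it a perturbative potential. A bulk field of mass $M$ does so with amplitude $e^{-ML}$, and they required $ML\gtrsim130$ of every charged bulk field.

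Later work has kept this condition. It applies to the Wilson-line axion~\cite{Choi,Reece,CKo}, to recent versions of the two-brane model~\cite{PV,LPR}, and to deconstructed and interval models~\cite{interval}. A systematic tree-level and one-loop analysis of the warped case finds an additional redshift and an effective mass in place of $M$, with an exponent that is still linear in the length~\cite{CLS}. The requirement is currently quoted as $ML\gtrsim110$--$180$, which pushes the charged states towards the cutoff when QCD is in the bulk~\cite{PV2,CM}. Axions from higher-form fields and intersecting branes have exponents proportional to areas or volumes~\cite{Witten,Reece,PV}. There the coefficient is the tension of a charged extended object, which again has to be heavy.

In this Letter we show that the two-brane mechanism works without heavy charged fields if the $U(1)$ has a magnetic flux in the extra dimensions. Every diagram that carries charge $Q$ across a gap of width $\ell$ between the branes is bounded by
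\be
\exp\left(-\tfrac14|Q|B\ell^2\right)
\label{area}
\ee
times a power of $B\ell^2$. The exponent is fixed by the flux and the geometry, and does not depend on the spectrum.

Gaussian wave-function overlaps are familiar from split fermions~\cite{AS} and from tree-level couplings on magnetized tori~\cite{CIM}. The issue is whether they survive interactions. A charged particle can move across a magnetic field by emitting neutral quanta, and massless neutral quanta have no Gaussian fall-off. The physical reason that this does not help is momentum conservation. Let the branes be separated along $x$, and let $y$ be the other extra dimension. The particles crossing a slice of fixed $x$ have total kinetic momentum $QB(x_0-x)$ along $y$, for some constant $x_0$. Their Euclidean action per unit $x$ is at least the modulus of this momentum, and its integral across the gap is at least $|Q|B\ell^2/4$.

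We turn this picture into a proof by moving the vertices of a diagram to complex $y$. The idea comes from the one-particle Schr\"odinger problem, where Erd\H{o}s and Nakamura derived Gaussian decay in a magnetic field from analyticity in an angle~\cite{Erdos}. What is added here is a sharp estimate for arbitrary Feynman diagrams of a relativistic theory on a compact space, and its use to protect the axion.

\section{Models}

We take two extra dimensions with coordinates $z=(x,y)$, compactified on the orbifold $T^2/Z_2$,
\be
x\sim x+2L,\qquad y\sim y+2\pi R,\qquad z\sim -z .
\ee
A fundamental domain is the cylinder $0\le x\le L$. Gravity, the standard model (SM) gauge fields and a gauged $\upq$ with integer charges propagate in the bulk. The SM brane is at $(0,0)$ and a hidden brane is at $(L,0)$. Scalar vacuum expectation values (VEVs) break $\upq$ on each of them. The orbifold removes the continuous Wilson lines but allows a flux~\cite{AKO},
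\be
A=Bx\,dy,\qquad B>0,\qquad N\equiv BLR\in\mathbb Z .
\ee
A field of charge $q$ is multiplied by $e^{2iqBLy}$ under $x\to x+2L$. We allow arbitrary local interactions in the two slabs $x\le w$ and $x\ge L-w$, which contain the branes and all four fixed points. The gap between the slabs has width $\ell=L-2w$. As in Ref.~\cite{CK}, we assume that the geometric moduli are stabilized.

The fermions on the two branes have opposite anomaly polynomials, $I_6$ and $-I_6$. In six dimensions the inflow between them can be supplied by a neutral scalar $\varphi\sim\varphi+2\pi$ with the coupling
\be
\int d\varphi\wedge\omega_5,\qquad d\omega_5=I_6 ,
\label{inflow}
\ee
where $\varphi$ has a vortex on one brane and an antivortex on the other. Under a gauge transformation $\delta\omega_5=d\omega_4^1$, so Eq.~(\ref{inflow}) varies by $2\pi\int\omega_4^1$ on one brane and by the opposite amount on the other. With the appropriate orientation this cancels both anomalies. This is the Callan-Harvey mechanism~\cite{CH}, which has been used on orbifolds in its dual four-form version~\cite{SST}. The background is
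\be
\varphi_0=\frac yR+2\sum_{n=1}^\infty\frac{\sin(ny/R)}{n}\,
\frac{\cosh[n(L-2x)/2R]}{\cosh(nL/2R)} .
\label{phi0}
\ee
It is harmonic and winds once around the cylinder. It equals $\pi$ on both edges away from the branes, so it is well defined on the orbifold. The vortex cores lie inside the slabs. A potential for $\varphi$ at the other two fixed points makes its zero mode heavy. In the gap we first take $\varphi$ to have a shift symmetry, and in Section~\ref{sec:shift} we allow this symmetry to be broken.

The axion is the relative phase of the two condensates, made gauge invariant by the Wilson line $\int d\varphi_0\wedge\delta A/2\pi$, where $\delta A$ is the fluctuation of the gauge field. It is shifted by a phase rotation of the hidden-brane fields alone. We now bound the violation of this symmetry, and then give two models.

\subsection{An area law to all orders}
\label{sec:bound}

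Consider a connected Euclidean diagram ${\cal M}$ whose external lines are brane fields. Let $Q$ be the net charge that its bulk lines carry from the hidden brane to the SM brane. Rotating the hidden-brane fields by an angle $\alpha$ multiplies ${\cal M}$ by $e^{\pm iQ\alpha}$. The axion potential therefore comes only from diagrams with $Q\ne0$.

Choose $0<\lambda<1$ and $0<h\le\lambda\ell/2$, and define the profile
\be
s(x)=\min\{\lambda(x-w),\ \lambda(L-w-x),\ h\}
\ee
in the gap, with $s=0$ in the slabs. Extend it to an odd function of period $2L$, so that $|s'|\le\lambda$ on the whole line. We make two assumptions.

\begin{itemize}
\item[(i)] Each bulk propagator is a sum of terms consisting of a polynomial in covariant derivatives acting on $(-D^2+M^2)^{-1}$. Here $M^2$ is a constant that includes the magnetic moment term, and the lowest Landau level is not tachyonic: $m^2\equiv M^2+|q|B\ge0$.

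\item[(ii)] Each vertex conserves charge and contains finitely many covariant derivatives. In the slabs its coefficient is any integrable function or localized source. In the gap its coefficient is periodic in $y$, and is analytic and bounded for $|{\rm Im}\,y|\le s(x)$.
\end{itemize}

Assumption (i) covers scalars and fermions of any mass, including zero. A fermion of mass $m_f$, for example, has $M^2=m_f^2\pm|q|B$. It also covers stable charged vectors, and neutral gauge fields, gravitons and ghosts in Feynman-type gauges. Mixings, higher-derivative kinetic terms and gravitational tadpoles are treated as vertices.

Assumption (ii) holds for all gauge-invariant bulk operators with constant coefficients. It also holds for operators containing derivatives of $\varphi_0$, including Eq.~(\ref{inflow}). To see this, let $d=\min(x,L-x)$. The ratio of hyperbolic cosines in Eq.~(\ref{phi0}) is at most $2e^{-nd/R}$, and $d-s\ge w$ in the gap. For $|{\rm Im}\,y|\le s$ the $n$th term of the series is therefore at most $(4/n)e^{-nw/R}$, and all derivatives converge uniformly in $L$ and $\lambda$.

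Under these assumptions we will show that
\be
|{\cal M}|\le C\,(1-\lambda)^{-\kappa}\,e^{-|Q|S},\qquad
S\equiv B\int_0^L s\,dx=B\left(h\ell-\frac{h^2}{\lambda}\right).
\label{main}
\ee
Here $\kappa=\sum_i(n_i+1)/2$, where $i$ runs over the bulk lines and $n_i$ counts the $x$ and $y$ derivatives acting on line $i$. The constant $C$ is a regulated four-dimensional Feynman integral. At fixed $B$, $R$, $w$ and fixed bounds on the couplings, it does not depend on $\lambda$ and does not grow with $L$.

\medskip
\noindent{\it The propagator.} Write each bulk propagator at four-momentum $p$ in terms of
\be
(-D^2+M^2)^{-1}=\int dt\;e^{-t(p^2+M^2)}\,K_t(z,z') .
\ee
With $b=qB$, the heat kernel on the plane is~\cite{Schwinger}
\be
K_t(z,z')=\frac{\beta}{4\pi\cosh bt}\,
\exp\left[ib\,\bar x\,\Delta y-\frac\beta4\left(\Delta x^2+\Delta y^2\right)\right],
\qquad \beta\equiv b\coth bt ,
\label{kernel}
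\ee
where $\bar x=(x+x')/2$, $\Delta x=x-x'$ and $\Delta y=y-y'$. We will use $\beta\ge|b|$ and $\beta\ge1/t$. The kernel on the orbifold is the sum of the images
\be
e^{\mp2ibLjy}\,K_t(\pm x+2Lj,\ \pm y+2\pi Rk;\ z'),\qquad j,k\in\mathbb Z,
\label{images}
\ee
each multiplied by a constant unitary matrix.

We hold all proper times and four-momenta fixed and estimate the integral ${\cal I}$ over the positions $z_v$ of the vertices. The kernels are entire and periodic in each $y_v$. By assumption (ii) and Cauchy's theorem, we can shift every vertex in the gap,
\be
y_v\to y_v+i\,s(x_v),
\label{shift}
\ee
without changing ${\cal I}$. The vertices in the slabs do not move.

\medskip
\noindent{\it A single line.} Let $\Delta s=s(x)-s(x')$. After the shift, the real part of the exponent in Eq.~(\ref{kernel}) is
\be
-b\,\bar x\,\Delta s-\frac\beta4\left(\Delta x^2+\Delta y^2-\Delta s^2\right).
\label{real}
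\ee
We write the first term as a difference of values at the endpoints, plus a remainder. Define
\be
W(x)=\int_0^x u\,s'(u)\,du,\qquad
{\cal E}=W(x)-W(x')-\bar x\,\Delta s=\int_{x'}^{x}(u-\bar x)\,s'(u)\,du .
\ee
Exchanging $x$ and $x'$ only reverses the sign of ${\cal E}$, so take $\Delta x>0$. For any constant $|c|\le\Delta x/2$,
\be
{\cal E}=\int_{x'}^{x}(u-\bar x-c)\,s'\,du+c\,\Delta s
\le\lambda\left(\frac{\Delta x^2}{4}+c^2\right)+c\,\Delta s .
\ee
The choice $c=-\Delta s/2\lambda$ is allowed because $|\Delta s|\le\lambda\Delta x$. Applying the same argument to $-s$ gives
\be
|{\cal E}|\le\frac{\lambda^2\Delta x^2-\Delta s^2}{4\lambda}
\le\frac{\lambda\,\Delta x^2-\Delta s^2}{4}.
\ee
Since $|b|\le\beta$, the term $b{\cal E}$ is absorbed by the Gaussian, and Eq.~(\ref{real}) is at most
\be
-b\,[W(x)-W(x')]-\frac\beta4\left[(1-\lambda)\Delta x^2+\Delta y^2\right].
\label{key}
\ee
This holds for every charge, including zero, and every proper time.

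All the images have the same endpoint factor. Integration by parts gives $W=xs-\int_0^xs\,du$. The last integral is even and periodic because $s$ is odd and periodic, so
\be
W(-x)=W(x),\qquad W(x+2Lj)=W(x)+2Lj\,s(x).
\ee
The extra term $2Lj\,s(x)$ cancels against the modulus of the shifted phase in Eq.~(\ref{images}). The reflected images also lie on the shifted contour, again because $s$ is odd.

Next consider derivatives, which are evaluated before the shift. A covariant derivative at either end multiplies $K_t$ by a linear form in $\Delta x$ and $\Delta y$ with coefficients no larger than $\beta/2$. For example,
\be
D_xK_t=\tfrac12(ib\,\Delta y-\beta\,\Delta x)K_t,\qquad
D_yK_t=-\tfrac12(ib\,\Delta x+\beta\,\Delta y)K_t .
\ee
No dependence on the absolute position appears. Because $|\Delta s|\le|\Delta x|$, the effect of $n$ derivatives on the shifted contour is a factor bounded by a constant times $\beta^{n/2}[1+\sqrt\beta(|\Delta x|+|\Delta y|)]^n$. We absorb this polynomial with half of the Gaussian in Eq.~(\ref{key}), and use $e^{-tM^2}/\cosh bt\le2e^{-tm^2}$. Setting $\delta=1-\lambda$, a complete line with its factor $e^{-tM^2}$ is bounded by
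\be
c_n\left(\frac\beta\delta\right)^{n/2}e^{-tm^2}\,e^{-qB[W(x)-W(x')]}\,H(z,z'),
\qquad
H=\beta\sum_{\rm images}e^{-\beta(\delta\Delta x^2+\Delta y^2)/8},
\label{line}
\ee
where $c_n$ denotes a numerical constant.

The integral of $H$ over either endpoint unfolds to the plane. Its supremum follows by bounding each Gaussian sum by its largest term plus an integral. This gives
\be
\int d^2z\,H=\frac{8\pi}{\sqrt\delta},\qquad
\sup H\le\frac{\rm const}{\sqrt\delta}\,\rho,\qquad
\rho\equiv\left(\sqrt\beta+\frac1L\right)\left(\sqrt\beta+\frac1R\right).
\label{norms}
\ee

\medskip
\noindent{\it The whole diagram.} The endpoint factors in Eq.~(\ref{line}) multiply to
\be
\exp\Big[-B\sum_v q_v\,W(x_v)\Big],
\ee
where $q_v$ is the net charge entering vertex $v$ along bulk lines. In the gap $q_v=0$. On the SM slab $W=0$. On the hidden slab $W=-S/B$, and the $q_v$ there add up to $-Q$. The product is therefore $e^{-QS}$, wherever the vertices are. For $Q<0$ we reverse the sign of $s$.

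Every vertex in the gap is connected to a slab by bulk lines. Choose a forest $T$ of bulk lines that contains all the gap vertices, with one slab vertex as the root of each tree. Bound the lines outside $T$ by their suprema. Then integrate over the gap vertices from the leaves inwards, using Eq.~(\ref{norms}). The result is
\be
|{\cal I}|\le e^{-|Q|S}\,\prod_v g_v\,
\prod_i\left[c_{n_i}\,\delta^{-(n_i+1)/2}\,\beta_i^{n_i/2}\,e^{-t_im_i^2}\right]
\prod_{i\notin T}\rho_i .
\label{final}
\ee
For a gap vertex, $g_v$ is the supremum of the coupling on the contour. For a slab vertex it is the integral of its modulus.

The remaining integrals over proper times and four-momenta are those of a four-dimensional diagram. They are finite with an ultraviolet cutoff such as $t\ge\Lambda^{-2}$, together with the usual infrared regulator if there are massless four-dimensional modes. Counterterms are vertices of type (ii). Neither regulator affects the exponent, since Eq.~(\ref{final}) holds for the integrand. This proves Eq.~(\ref{main}).

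\medskip
When the shift symmetry of $\varphi$ is exact in the gap, we may take $h=\lambda\ell/2$. Then $S=\lambda S_0$ with $S_0=B\ell^2/4$. For $|Q|S_0>\kappa$, the choice $1-\lambda=\kappa/|Q|S_0$ gives
\be
|{\cal M}|\le C\left(\frac{e\,|Q|S_0}{\kappa}\right)^{\kappa}e^{-|Q|B\ell^2/4},
\label{sharp}
\ee
which is the area law (\ref{area}). Alternatively, $\lambda$ can be held fixed. The exponent is then the same for all diagrams with the same $Q$, at the cost of a fixed factor for each line and each derivative. Higher orders bring no powers of $L$ that could build up against it.

Masses can only improve the bound. Let $\sigma(x)$ be even and $2L$-periodic, rising with slope $\nu$ across the gap and constant on the slabs. Extract a factor $e^{q[\sigma(x)-\sigma(x')]}$ from each line. For $Q>0$ these factors multiply to $e^{-Q\nu\ell}$, and each line is left with at most $e^{|q|\nu|\Delta x|}$. Now split $1-\lambda=\delta+\gamma$ in Eq.~(\ref{key}) and use
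\be
|q|\nu|\Delta x|-\frac{\gamma\beta}{4}\Delta x^2\le\frac{q^2\nu^2t}{\gamma}.
\ee
The factor $e^{-tm^2}$ compensates for this whenever $\nu<\sqrt\gamma\,\min(m/|q|)$, with the minimum taken over the charged fields. The exponent thus gains $|Q|\nu\ell$. Setting $B=0$ and taking $\gamma\to1$ recovers the exponent of Ref.~\cite{CK}, now to all orders.

\subsection{An imperfect shift symmetry}
\label{sec:shift}

The shift symmetry of $\varphi$ is global, so we should not expect it to be exact. Suppose the bulk contains operators proportional to $\epsilon^{|p|}e^{ip\varphi}$ for every integer $p$. In the background (\ref{phi0}) they depend on $y$ and can absorb momentum.

These operators still satisfy assumption (ii). On the shifted contour, Eq.~(\ref{phi0}) gives
\be
|{\rm Im}\,\varphi_0|\le\frac hR+2\sum_{n=1}^\infty\frac{e^{-nw/R}}{n}.
\ee
They therefore enter Eq.~(\ref{final}) with the effective strength
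\be
\epsilon_{\rm eff}=\frac{\epsilon\,e^{h/R}}{(1-e^{-w/R})^{2}} .
\label{eps}
\ee
We choose $h$ as large as possible while keeping $\epsilon_{\rm eff}$ perturbative. If $h=\lambda\ell/2$ is allowed, the bound is unchanged. Otherwise $h\simeq R\ln(1/\epsilon)$. For $h,w\ll L$, Eq.~(\ref{main}) then gives $S\simeq N\ln(1/\epsilon)$ at small $\epsilon$, so the Peccei-Quinn violation scales as
\be
\epsilon^{\,N|Q|}.
\ee
A modest suppression of the breaking of the shift symmetry is raised to the power of the flux quantum number.

For a mass operator such as $e^{i\varphi}\bar\psi\psi$, being perturbative means that the effective coefficient is smaller than the four-dimensional mass of $\psi$. This condition does not arise if the mass is forbidden by chirality or a gauge symmetry. For a charged scalar, the relevant mass is that of the lowest Landau level, which is $\sqrt{|q|B}$ even when the bulk mass vanishes.

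\subsection{A hadronic axion model}

We use the hadronic axion~\cite{KSVZ} spectrum on each brane, as in the five-dimensional model of Ref.~\cite{PV}. The SM fields are neutral under $\upq$. The new fields are a scalar and two left-handed fermions on each brane, with $\upq$ charges shown as subscripts:
\be
\begin{array}{llll}
\mbox{SM brane:} & P_{+1}, & D\,(3,1,-\tfrac13)_{-1}, & D^c\,(\bar3,1,\tfrac13)_{0},\\[3pt]
\mbox{hidden brane:} & X_{+1}, & D'\,(\bar3,1,\tfrac13)_{+1}, & D'^c\,(3,1,-\tfrac13)_{0}.
\end{array}
\ee
The two sets of fermions are in conjugate representations. Their anomaly polynomials are opposite, so Eq.~(\ref{inflow}) cancels all the local anomalies.

The couplings $PDD^c$ and $X^\dagger D'D'^c$ give the quarks mass, and a coupling of $PD$ to the SM down-type antiquarks lets $D$ decay. The QCD angle is $\arg P-\arg X$, plus the Wilson line and a constant. For VEVs $v_P\ll v_X\lesssim1/L$ the axion lies mostly in $P$. It has $\fpq\simeq v_P$, domain wall number one, and a ratio of electromagnetic to color anomalies equal to $2/3$.

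Now add a bulk scalar $\Sigma$ of unit charge and arbitrary mass $M$, with the brane couplings $\mu_1P^\dagger\Sigma$ and $\mu_2\Sigma^\dagger X$. Without flux, a light $\Sigma$ destroys the axion solution. Its exchange gives
\be
\Delta V=-\mu_1\mu_2\,P^\dagger X\,{\cal G}+{\rm h.c.},
\ee
where ${\cal G}$ is the brane-to-brane propagator at zero four-momentum. Substituting $u=(e^{2Bt}-1)^{-1}$ in the proper-time integral, we find that each image at distance $r$ contributes a phase times
\be
\frac{e^{-Br^2/4}}{4\pi}\int_0^\infty du\,\frac{u^{\xi-1}}{(1+u)^{\xi}}\,e^{-uBr^2/2}
\ \simeq\ \frac{\Gamma(\xi)}{4\pi}\left(\frac{2}{Br^2}\right)^{\xi}e^{-Br^2/4},
\label{tree}
\ee
where $\xi=\frac12+M^2/2B$ and the second form holds at large $r$.

Take $\Sigma$ to be even under the orbifold reflection, with no further twist. The phase of the image $(j,k)$ is then $e^{\pm i\pi(2j+1)kN}$, so for even $N$ all images add. Hence ${\cal G}$ is at least as large as Eq.~(\ref{tree}) at $r=L$. The same calculation applies to a scalar of charge $Q$. Comparing with Eq.~(\ref{sharp}) for thin branes shows that the coefficient $1/4$ cannot be improved.

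For a numerical example, take $\Lambda=10^{15}$~GeV, $v_P=10^{11}$~GeV and $v_X=10^{13}$~GeV. We estimate the prefactor by dimensional analysis as $\Lambda^2v_Pv_X$, as is customary for the $e^{-ML}$ bound. Equation~(\ref{quality}) then requires an exponent of at least $158$. Choose
\be
B=\frac{\Lambda^2}{9},\qquad L=\frac{90}{\Lambda},\qquad R=\frac3\Lambda,\qquad w=\frac1\Lambda ,
\ee
so that $N=30$ and $S_0\simeq215$. The conservative choice $\lambda=3/4$ gives $S\simeq161$ at every order. An exactly massless $\Sigma$ gives ${\cal G}\sim10^{-99}$. Without flux, a unit-charge scalar at the cutoff would give an exponent of only $90$ in the same geometry.

With $h=\lambda\ell/2=11R$, Eq.~(\ref{eps}) gives $\epsilon_{\rm eff}<0.1$ for $\epsilon\le10^{-7}$. A bulk symmetry of this accuracy thus yields a Peccei-Quinn symmetry accurate to about $10^{-70}$.

The effective theory remains below strong coupling. For $g_3^2\simeq0.3$, the six-dimensional loop parameter of QCD at the cutoff~\cite{NDA} is
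\be
\frac{3g_3^2\,(2\pi RL)\,\Lambda^2}{128\pi^3}\simeq0.4 .
\ee
The flux changes the metric by a relative amount of order $(BL/gM_{\rm Pl})^2$, which is $2\times10^{-3}$ for a four-dimensional $\upq$ coupling $g=0.1$. If $\varphi$ has the kinetic term $\frac12f_\varphi^4(\partial\varphi)^2$, its winding contributes about $0.3\,(f_\varphi/\Lambda)^4$. This is $10^{-3}$ for $f_\varphi=\Lambda/4$.

\subsection{A DFSZ axion model}

A DFSZ axion~\cite{DFSZ} follows from a non-supersymmetric version of the $E_6$ charge assignment of Ref.~\cite{CK}. We use $SO(10)$ multiplets as a shorthand for their SM components. The SM brane carries three families ${\bf16}_{+1}$, two Higgs doublets of charge $-2$ and a scalar $P_{+2}$. The allowed couplings include $P^2H_UH_D$ and $P^\dagger\nu_R\nu_R$. The hidden brane carries three copies of the fermions ${\bf10}_{-2}+{\bf1}_{+4}$ and a scalar $X_{+4}$, whose VEV makes them massive. Together the fermions form three ${\bf27}$'s of $E_6$, so the two anomaly polynomials are again opposite.

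For $v_P\ll v_X$ the axion is of the DFSZ type, with anomaly ratio $8/3$. The only VEV on the hidden brane has charge $4$, so $Q$ is a multiple of $4$ in every term of the potential. The leading operator, $P^{\dagger2}X$, is suppressed by $e^{-B\ell^2}$ up to powers. This is the same exponent as in the hadronic model with a quarter of the magnetic field.

\section{Discussion and Conclusions}

The bound (\ref{main}) is a statement about each order of perturbation theory in the flux background. We have not proved that the series converges, and the bound does not apply to a phase in which $\upq$ or translations along $y$ are spontaneously broken in the gap. Heavy states are covered when they can be kept as fields of type (i), since their masses are arbitrary.

Non-perturbative effects lie outside the bound. They include small QCD instantons~\cite{small}, whose four-dimensional action exceeds $200$ in our example, and gravitational instantons. Both are also present in the five-dimensional models. We have assumed in addition that the flux is long-lived. It generically breaks supersymmetry at a high scale, and we have not addressed the hierarchy problem.

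The scalar $\varphi$ is needed only for anomaly inflow. If the anomalies cancel on each brane separately, it can be omitted. Equation~(\ref{sharp}) then follows from locality, gauge invariance and translation invariance in the bulk, with no global symmetry assumed. This case applies to non-anomalous accidental symmetries and to ultralight pseudo-Nambu-Goldstone bosons.

To conclude, magnetic flux allows a gauged Peccei-Quinn symmetry to protect the axion in the presence of light or massless charged bulk fields. The condition $ML\gtrsim110$--$180$ on the charged spectrum is replaced by the same numerical condition on $BL^2/4$, a property of the background. This exponent holds at every order, is attained at tree level, and can exceed $\Lambda L$. The price is a sixth dimension and, for the QCD axion, one bulk scalar with an approximate shift symmetry.

\begin{thebibliography}{99}

\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. {\bf 38} (1977) 1440.

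\bibitem{WW} S.~Weinberg, Phys. Rev. Lett. {\bf 40} (1978) 223; F.~Wilczek, Phys. Rev. Lett. {\bf 40} (1978) 279.

\bibitem{chi} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, arXiv:1511.02867.

\bibitem{nEDM} C.~Abel {\it et al.}, Phys. Rev. Lett. {\bf 124} (2020) 081803.

\bibitem{gravity} M.~Kamionkowski and J.~March-Russell, Phys. Lett. B {\bf 282} (1992) 137; R.~Holman {\it et al.}, Phys. Lett. B {\bf 282} (1992) 132; S.~M.~Barr and D.~Seckel, Phys. Rev. D {\bf 46} (1992) 539.

\bibitem{CK} H.-C.~Cheng and D.~E.~Kaplan, hep-ph/0103346.

\bibitem{AD} N.~Arkani-Hamed and S.~Dimopoulos, hep-ph/9811353.

\bibitem{Choi} K.~Choi, Phys. Rev. Lett. {\bf 92} (2004) 101602.

\bibitem{Reece} M.~Reece, arXiv:2406.08543.

\bibitem{CKo} N.~Craig and M.~Kongsore, arXiv:2408.10295.

\bibitem{PV} R.~Petrossian-Byrne and G.~Villadoro, arXiv:2503.16387.

\bibitem{LPR} V.~Loladze, A.~Platschorre and M.~Reig, arXiv:2503.18707.

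\bibitem{interval} S.~Hor, Y.~Nakai, M.~Suzuki and J.~Xu, arXiv:2606.02728; M.~Fern\'andez Navarro, arXiv:2607.08814.

\bibitem{CLS} K.~Choi, C.~H.~Lee and C.~S.~Shin, arXiv:2604.08700.

\bibitem{PV2} R.~Petrossian-Byrne and G.~Villadoro, arXiv:2606.15957.

\bibitem{CM} N.~Craig and A.~Madden, arXiv:2606.16445.

\bibitem{Witten} E.~Witten, Phys. Lett. B {\bf 149} (1984) 351; P.~Svr\v{c}ek and E.~Witten, hep-th/0605206.

\bibitem{AS} N.~Arkani-Hamed and M.~Schmaltz, hep-ph/9903417.

\bibitem{CIM} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano, hep-th/0404229; H.~Abe, K.-S.~Choi, T.~Kobayashi and H.~Ohki, arXiv:0903.3800.

\bibitem{Erdos} L.~Erd\H{o}s, Geom. Funct. Anal. {\bf 6} (1996) 231; S.~Nakamura, Commun. Partial Differ. Equ. {\bf 21} (1996) 993. For the underlying method of complex deformations, see J.~M.~Combes and L.~Thomas, Commun. Math. Phys. {\bf 34} (1973) 251.

\bibitem{AKO} H.~Abe, T.~Kobayashi and H.~Ohki, arXiv:0806.4748.

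\bibitem{CH} C.~G.~Callan and J.~A.~Harvey, Nucl. Phys. B {\bf 250} (1985) 427.

\bibitem{SST} C.~A.~Scrucca, M.~Serone and M.~Trapletti, hep-th/0203190; G.~von Gersdorff and M.~Quir\'os, hep-th/0305024.

\bibitem{Schwinger} J.~Schwinger, Phys. Rev. {\bf 82} (1951) 664.

\bibitem{KSVZ} J.~E.~Kim, Phys. Rev. Lett. {\bf 43} (1979) 103; M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 166} (1980) 493.

\bibitem{NDA} Z.~Chacko, M.~A.~Luty and E.~Pont\'on, hep-ph/9909248.

\bibitem{DFSZ} A.~R.~Zhitnitsky, Sov. J. Nucl. Phys. {\bf 31} (1980) 260; M.~Dine, W.~Fischler and M.~Srednicki, Phys. Lett. B {\bf 104} (1981) 199.

\bibitem{small} T.~Gherghetta, V.~V.~Khoze, A.~Pomarol and Y.~Shirman, arXiv:2001.05610.

\end{thebibliography}

\end{document}
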